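\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{On sets of integers with distinct triple products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_r(n)$ be the largest size of a subset of $\{1,\dots,n\}$ whose $r$-element subsets have distinct products. Erd\H{o}s asked whether $M_r(n)\le \pi(n)+O(n^{(r+1)/(2r)})$, having proved this for $r=2$ in 1938. We prove it for $r=3$. More precisely, there are constants $c,C>0$ such that $c(n/\log n)^{2/3}\le M_3(n)-\pi(n)\le Cn^{2/3}$ for large $n$. The same bounds hold for multiplicative $3$-Sidon sets, with main term $\pi(n)+\pi(n/2)$. This removes the logarithmic factor from the upper bounds of Gy\H{o}ri and of Pach for sets in which no six elements multiply to a square.
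\end{abstract}

\section{Introduction}

For $r\ge2$, let $M_r(n)$ be the largest size of a set $A\subset[n]$ in which different $r$-element subsets have different products. Call $A$ {\em multiplicative $r$-Sidon}, or {\em $r$-Sidon} for short, if the equation $a_1\cdots a_r=b_1\cdots b_r$ has no solution in $2r$ distinct elements of $A$. Let $G_r(n)$ be the largest size of an $r$-Sidon subset of $[n]$. The primes show that $M_r(n)\ge\pi(n)$, and Erd\H{o}s asked whether
\begin{equation}\label{conj}
M_r(n)\le \pi(n)+O\big(n^{(r+1)/(2r)}\big);
\end{equation}
see \cite[Problem 425]{Bl}. To our knowledge, (\ref{conj}) has been established only for $r=2$. Our main result settles the case $r=3$.

\begin{theorem}\label{main}
There are constants $c,C>0$ such that, for all sufficiently large $n$,
\begin{itemize}
\item[{\rm (i)}] $c(n/\log n)^{2/3}\le M_3(n)-\pi(n)\le Cn^{2/3}$,
\item[{\rm (ii)}] $c(n/\log n)^{2/3}\le G_3(n)-\pi(n)-\pi(n/2)\le Cn^{2/3}$.
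\end{itemize}
\end{theorem}

Erd\H{o}s \cite{E38} proved (\ref{conj}) for $r=2$, and later \cite{E68} showed that $M_2(n)-\pi(n)$ has order $n^{3/4}(\log n)^{-3/2}$. The first of these results is the point of departure for the work of Tait and Verstra\"ete \cite{TV} on product-injective labelings of graphs. In their terms, Theorem \ref{main}(i) concerns the complete $3$-uniform hypergraph on $k$ vertices: if $[N]$ is the shortest range of labels that gives its edges distinct products, then $k^{2/3}\ll k-\pi(N)\ll(k\log k)^{2/3}$.

Previous work on triple products goes back to Erd\H{o}s, S\'ark\"ozy and S\'os \cite{ESS}. They studied the largest size $F_6(n)$ of a subset of $[n]$ in which no six distinct elements multiply to a square, and showed that $F_6(n)-\pi(n)-\pi(n/2)$ lies between constant multiples of $n^{2/3}(\log n)^{-4/3}$ and $n^{7/9}\log n$. Gy\H{o}ri \cite{G} lowered the upper bound to $O(n^{2/3}\log n)$. Pach \cite{P15,P19} worked with $G_3(n)$, which is at least $F_6(n)$, and obtained
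\[
n^{2/3}(\log n)^{-4/3}\ll G_3(n)-\pi(n)-\pi(n/2)\le n^{2/3}(\log n)^{2^{1/3}-1/3+o(1)},
\]
where $2^{1/3}-1/3=0.926\ldots$. Theorem \ref{main}(ii) improves both sides, and it gives
\[ F_6(n)\le\pi(n)+\pi(n/2)+O(n^{2/3}). \]

The earlier upper bounds follow Erd\H{o}s in choosing one factorization $a=xy$ for each $a\in A$ and regarding it as an edge of a hexagon-free graph. The logarithms come from treating about $\log n$ sizes of $x$ separately. We instead let $a$ contribute an edge for every way of dividing its small prime factors between $x$ and $y$, and treat many sizes at once. A path with edges $a_1,a_2,a_3$ produces an integer $a_1a_3/a_2$, and each integer comes from boundedly many triples. We count such paths by convexity, as in the inequality of Blakley and Roy \cite{BR}. With suitable weights, each vertex class costs a factor $(\log n)^{1/4}$ and the integers $a_1a_3/a_2$ save a factor $(\log n)^{1/2}$, so the logarithms cancel exactly. The main difficulty is that a triple with many common prime factors comes from many paths. We show that this loss is paid for by the relative entropy of the degree distribution, which is the amount gained in the convexity step.

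Two things are left open. A factor $(\log n)^{2/3}$ still separates the bounds in Theorem \ref{main}, and we do not prove (\ref{conj}) for $r\ge4$. Applied to products of three primes, (\ref{conj}) would show that an $m$-vertex triple system with more than $m^{3/2+3/(2r)+o(1)}$ triples has two disjoint nonempty families of at most $r$ triples covering every vertex equally often. No such bound appears to be known for $r\ge4$; see Naor and Verstra\"ete \cite{NV} for the closely related problem of even covers.

\medskip

{\bf Notation and Organization.} Section \ref{prelim} collects the published results that we use. The lower bounds in Theorem \ref{main} are proved in Section \ref{lower}, and the upper bounds in Section \ref{upper}.

We write $[x]$ for the set of positive integers up to $x$, and $f\ll g$ for $f=O(g)$. All implied constants are absolute, and logarithms are natural. The letter $p$ denotes a prime. The number of distinct prime factors of $m$ is $\omega(m)$, and $\omega(m,t)$ counts those that are at most $t$. An integer is {\em $z$-smooth} if all its prime factors are at most $z$, and {\em $z$-rough} if all of them exceed $z$. Every positive integer is uniquely the product of its $z$-smooth part and its $z$-rough part.

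\section{Preliminaries}\label{prelim}

{\bf Hexagon-free graphs.} Suppose that each element $a$ of a set $A$ is given one factorization $a=xy$. Joining $x$ in one vertex class to $y$ in another gives a bipartite graph with $|A|$ edges. The two perfect matchings of a cycle have the same product, so this graph has no $2r$-cycle when $A$ is $r$-Sidon. Part (a) below is due to Gy\H{o}ri \cite[Theorem 1]{G}, and part (b) to F\"uredi, Naor and Verstra\"ete \cite[Theorem 1.2]{FNV}.

\begin{proposition}\label{hex}
A bipartite graph with no $6$-cycle and with classes of sizes $u\ge v\ge1$ has {\rm (a)} fewer than $2u+v^2/2$ edges, and {\rm (b)} at most $2^{1/3}(uv)^{2/3}+16(u+v)$ edges.
\end{proposition}

{\bf Sums of multiplicative functions.} We use a standard form of the bound of Halberstam and Richert \cite{HR}; see also \cite[Chapter III.3]{T}.

\begin{proposition}\label{mult}
If $f$ is multiplicative and $0\le f(p^k)\le(3/2)^k$ for all prime powers $p^k$, then for $x\ge1$,
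\[ \sum_{m\le x}f(m)\ll x\exp\Big(\sum_{p\le x}\frac{f(p)-1}{p}\Big).\]
\end{proposition}

For $z>1$, let $f_z$ be the completely multiplicative function with $f_z(p)=0$ for $p\le z$, $f_z(p)=3/2$ for $z<p\le z^4$, and $f_z(p)=1$ for $p>z^4$. Note that $f_z(t)\ge1$ when $t$ is $z$-rough. Proposition \ref{mult} and Mertens' estimates give
\begin{equation}\label{rough}
\sum_{t\le x}f_z(t)\ll\frac{x}{\log z}\qquad(x\ge z).
\end{equation}
Since $f_z(t)=0$ for $1<t\le z$, summing (\ref{rough}) over dyadic intervals gives
\begin{equation}\label{window}
\sum_{X\le t\le Xe^{3\lambda}}\frac{f_z(t)}{t}\ll\frac{\lambda}{\log z}\qquad(X>1,\ \lambda\ge1).
\end{equation}

\section{Proof of the lower bounds}\label{lower}

We attach a separate large prime to each pair in a family of pairs of small integers. Constructions of this general kind were used by Pach and Vizer \cite{PV}. Here the small integers are allowed to be composite, and a parity condition excludes the unwanted relations.

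Let $V=(n/(2\log n))^{1/3}$. Let $R$ be the set of fractions $v/v'$ in lowest terms such that $v,v'\le V$ are odd and $v$ is divisible by $3$ but not by $9$. Then $V^2\ll|R|\le V^2$. By the Prime Number Theorem, the interval $(V,n/(2V)]$ contains $(3/2+o(1))V^2$ primes, so we may assign a different one to each fraction in $R$.

Let $A$ consist of the numbers $pv$ and $pv'$, where $p$ is assigned to $v/v'$, together with all unassigned primes in $(V,n]$. Obtain $A'$ from $A$ by adding $2pv$ for each $p$ assigned to a fraction $v/v'$, and $2p$ for each unassigned $p\in(V,n/2]$. Both sets lie in $[n]$, and
\[ |A|=\pi(n)-\pi(V)+|R|,\qquad |A'|=\pi(n)+\pi(n/2)-2\pi(V)+|R|.\]
Each element of $A'$ has exactly one prime factor above $V$, which we call its large prime.

Suppose that two different triples in $A$ have the same product. After cancelling common elements we have two disjoint $j$-element sets with the same product, where $1\le j\le3$. A large prime divides at most two elements of $A$, so matching the large primes on the two sides gives $\prod_{i\le j}(v_i/v_i')^{\pm1}=1$ for $j$ distinct fractions in $R$. The exponent of $3$ forces $j=2$ and opposite signs. The two fractions are then equal, a contradiction. Hence $M_3(n)\ge|A|$.

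Now suppose that $a_1a_2a_3=b_1b_2b_3$ for six distinct elements of $A'$. A large prime divides at most three elements of $A'$, so each large prime that occurs does so exactly once on each side. Thus three quotients, belonging to three distinct large primes, have product $1$. Each has the form $2^{\pm1}$ or $(2^{\epsilon}v/v')^{\pm1}$, with $\epsilon\in\{0,1\}$ and $v/v'\in R$. The exponent of $3$ shows that the number of quotients of the second form is zero or two. In the first case the exponent of $2$ in the product is odd. In the second case, ignoring powers of $2$ shows that two distinct fractions in $R$ are equal. Both are impossible, so $G_3(n)\ge|A'|$. As $\pi(V)=o(|R|)$, both lower bounds follow. \qed

\section{Proof of the upper bounds}\label{upper}

Most of the work goes into showing that a $3$-Sidon subset of $(n/2,n]$ with no prime factor above $n^{2/3}$ has $O(n^{2/3})$ elements. This is Lemma \ref{nolarge}.

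\subsection{Counting solutions to $a_1a_3=a_2\rho$}

The first lemma is an instance of Lov\'asz's observation \cite{L} that a hypergraph is $2$-colorable if no two of its edges share exactly one vertex.

\begin{lemma}\label{color}
Every finite $3$-Sidon set is the union of two sets that are both $2$-Sidon and $3$-Sidon.
\end{lemma}

\begin{proof}
Call a $4$-element subset a {\em quadruple} if it can be ordered so that $ab=cd$. No two quadruples share exactly one element, since $ab=cd$ and $ab'=c'd'$ would give $b'cd=bc'd'$ with six distinct elements. Color the elements one at a time, using red unless this completes a red quadruple, and blue otherwise. There is no red quadruple. Each blue element lies in a quadruple whose other elements are red, so there is no blue quadruple either.
\end{proof}

\begin{lemma}\label{reps}
If $A$ is $2$-Sidon and $3$-Sidon, then for every $\rho$ there are at most $18$ ordered triples $(a_1,a_2,a_3)$ of distinct elements of $A$ with $a_1a_3/a_2=\rho$.
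\end{lemma}

\begin{proof}
Since $A$ is $3$-Sidon, any two such triples have an element in common. So each of them contains one of three fixed elements, in one of three positions. It suffices to show that an element and its position leave at most two possibilities.

If $a_2$ is given, then so is $a_1a_3$, and this determines $\{a_1,a_3\}$ because $A$ is $2$-Sidon. If $a_1$ is given, then so is $a_3/a_2=t\ne1$. Any two subsets of $A$ of the form $\{a,ta\}$ intersect, again because $A$ is $2$-Sidon, so there are at most two of them. The case of $a_3$ is symmetric.
\end{proof}

\subsection{Common prime factors}

Fix $z>1$. Let $\mathcal S$ be the set of squarefree $z$-smooth integers, and put
\[ Z=\prod_{p\le z}\Big(1+\frac1{4p}\Big).\]
Given a finite nonempty set $\mathcal B$ of positive integers, let $\beta=\sum_{b\in\mathcal B}1/b$ and define a probability measure on $\mathcal B\times\mathcal S$ by
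\begin{equation}\label{mu}
\mu(b,g)=\frac{4^{-\omega(g)}}{\beta Z\,bg}.
\end{equation}
Under $\mu$, the primes $p\le z$ divide $g$ independently, with probabilities $1/(4p+1)$.

The next lemma concerns a random splitting $s=gh$. It says that $(b,g)$ can predict many prime factors of $h$ only if its distribution is far from $\mu$.

\begin{lemma}\label{entropy}
Let $(b,s)$ be a random element of $\mathcal B\times\mathcal S$ with any distribution. Given $(b,s)$, let $g$ be a uniformly random divisor of $s$, and put $h=s/g$. Let $\nu$ be the distribution of $x=(b,g)$, let $F=\nu/\mu$, and let $\theta_p(x)$ be the conditional probability, given $x$, that $p$ divides $h$. Then $\E\log F(x)\ge0$ and
\[ \E\sum_{p\mid h}\theta_p(x)\le\frac12\,\E\log F(x)+O(1).\]
\end{lemma}

\begin{proof}
The quantity $H=\E\log F(x)$ is a relative entropy, so $H\ge0$. For $p\le z$ with $p\nmid g$, write $xp=(b,gp)$. Switching a given prime $p$ between $g$ and $h$, whenever it divides $s$, preserves the joint distribution of $(b,g,h)$. Therefore $\nu(x)\theta_p(x)=\nu(xp)$, that is,
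\[ \theta_p(x)=\frac{F(xp)}{4p\,F(x)}.\]
Put $T(x)=\exp(4|\log F(x)|)$. If $p\mid h$ and $p$ exceeds both $T(x)$ and $T(xp)$, then $\theta_p(x)\le p^{-1/2}$. So for every $p\mid h$,
\[ \theta_p(x)\le p^{-1/2}+\mathbf 1[p\le T(x)]+\mathbf 1[p\le T(xp)].\]
Sum over $p\mid h$, take expectations, and switch $p$ from $h$ to $g$ in the last term. This gives
\begin{equation}\label{three}
\E\sum_{p\mid h}\theta_p(x)\le\E\Big(\sum_{p\mid h}p^{-1/2}+\omega(h,T(x))+\omega(g,T(x))\Big).
\end{equation}

Define $W(g)=\sup_{t\ge1}\big(\omega(g,t)-\frac1{32}\log t\big)$. Then
\[ \omega(h,T(x))+\omega(g,T(x))\le W(h)+W(g)+\tfrac14|\log F(x)|\]
and
\[ \sum_{p\mid h}p^{-1/2}=\int_1^\infty\omega(h,t)\,\frac{dt}{2t^{3/2}}\le W(h)+\frac1{16}.\]
The variables $g$ and $h$ have the same distribution. Also $\E|\log F(x)|\le H+1$, because $F\log(1/F)\le1/e$ and $\mu$ has total mass $1$. Hence the right side of (\ref{three}) is at most $3\,\E W(g)+H/4+1$.

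It remains to show that $12\,\E W(g)\le H+O(1)$. By Jensen's inequality,
\[ 12\,\E W(g)-H\le\log\E\frac{e^{12W(g)}}{F(x)}\le\log\sum_{(b,g)}\mu(b,g)\,e^{12W(g)}.\]
Splitting the range of $t$ into the intervals $[e^{k-1},e^k]$ shows that
\[ e^{12W(g)}\le\sum_{k\ge1}e^{-3(k-1)/8}\,e^{12\,\omega(g,e^k)}.\]
By independence and Mertens' estimate, the mean of the right side under $\mu$ is at most
\[ \sum_{k\ge1}e^{-3(k-1)/8}\prod_{p\le e^k}\Big(1+\frac{e^{12}}{p}\Big)\ll\sum_{k\ge1}e^{-3k/8}\,k^{e^{12}}\ll1.\qedhere\]
\end{proof}

\subsection{Counting paths}

Given $z$, let $s(m)$ be the product of the primes $p\le z$ that divide $m$ exactly once.

\begin{lemma}\label{paths}
Let $n\ge2$, $1<z\le n$ and $N\ge1$, and let $A\subset(n/2,n]$ be $2$-Sidon and $3$-Sidon. Let $\mathcal B$ and $\mathcal C$ be finite sets of positive integers $m$ with $s(m)=1$, and put $\beta=\sum_{b\in\mathcal B}1/b$ and $\gamma=\sum_{c\in\mathcal C}1/c$. Suppose that every $a\in A$ can be written as
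\[ a=s(a)\,bc\quad\text{with}\quad b\in\mathcal B,\quad c\in\mathcal C,\quad s(a)b\le N,\quad s(a)c\le N.\]
Then $|A|\ll(\beta\gamma)^{1/3}n^{2/3}+N\log n$.
\end{lemma}

\begin{proof}
Fix one such representation for each $a$. We form a weighted bipartite graph whose classes are two copies of $[N]$. For every $a\in A$ and every factorization $s(a)=gh$, join $x=bg$ on the left to $y=ch$ on the right by an edge of weight
\[ w(x,y)=2^{-\omega(s(a))}.\]
Since $s(a)$ is coprime to $bc$, we have $g=s(x)$ and $h=s(y)$. An edge $(x,y)$ determines its element $a=xy$, so the graph is simple. The edges of each element have total weight $1$. The degree $d(x)$ of a vertex is the total weight of the edges at it.

As long as some edge has weight more than one sixth of the degree of one of its ends, delete the corresponding element from $A$, along with all its edges, and charge the deletion to that end. Every nonzero degree lies between $1/n$ and $n$, so each vertex is charged $O(\log n)$ times. Thus $O(N\log n)$ elements are deleted. We may therefore assume that
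\begin{equation}\label{light}
w(x,y)\le\tfrac16\min\{d(x),d(y)\}
\end{equation}
for every edge, and that $A$ is nonempty. It remains to prove $|A|^3\ll\beta\gamma n^2$.

A {\em path} is an ordered triple of edges $(u,y),(x,y),(x,v)$. Its elements are $a_1=uy$, $a_2=xy$ and $a_3=xv$, and it is {\em proper} if these are distinct. Let $\kappa$ be the number of primes dividing all of $s(a_1)$, $s(a_2)$ and $s(a_3)$. We estimate in two ways the sum
\[ \Sigma=\sum_{\text{proper paths}}2^{-\omega(s(u))-\omega(s(v))-\kappa}.\]

\medskip

{\bf Claim 1.} {\em $\Sigma\ll n/Z^2$.}

\smallskip\noindent{\it Proof.} A path with given elements $a_1,a_2,a_3$ is determined by the factorization $s(a_2)=s(x)s(y)$. Here $s(x)$ divides $s(a_3)$ and $s(y)$ divides $s(a_1)$. So a prime factor of $s(a_2)$ can go to either side only if it divides both $s(a_1)$ and $s(a_3)$, and at most $2^\kappa$ paths have these elements.

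The number $\rho=a_1a_3/a_2=uv$ is an integer in $[2n]$. A prime dividing $uv$ exactly once divides $u$ or $v$ exactly once, so $\omega(s(u))+\omega(s(v))\ge\omega(s(\rho))$. The function $2^{-\omega(s(\rho))}$ is multiplicative, and equals $1/2$ at primes $p\le z$ and $1$ at all other prime powers. By Lemma \ref{reps} and Proposition \ref{mult},
\[ \Sigma\le18\sum_{\rho\le2n}2^{-\omega(s(\rho))}\ll n\exp\Big(-\sum_{p\le z}\frac1{2p}\Big)\le\frac n{Z^2}.\]
This proves Claim 1.

\medskip

{\bf Claim 2.} {\em $\Sigma\gg|A|^3/(\beta\gamma nZ^2)$.}

\smallskip\noindent{\it Proof.} Fix the middle edge $(x,y)$. Choose $u$ and $v$ independently, with probabilities $w(u,y)/d(y)$ and $w(x,v)/d(x)$. Let $\theta_p(x)$ be the probability that $p\mid s(v)$, and $\theta_p'(y)$ the probability that $p\mid s(u)$.

A prime counted by $\kappa$ divides exactly one of $s(x)$ and $s(y)$. If it divides $s(y)$, then it divides $s(v)$, because $s(a_3)=s(x)s(v)$. Similarly, if it divides $s(x)$, then it divides $s(u)$. So the mean of $\kappa$ is at most $\Theta+\Theta'$, where
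\[ \Theta=\sum_{p\mid s(y)}\theta_p(x),\qquad\Theta'=\sum_{p\mid s(x)}\theta'_p(y).\]
The path fails to be proper only if $u=x$, $v=y$ or $v=uy/x$. By (\ref{light}), each of these events has probability at most $1/6$. So the path is proper with probability at least $1/2$, and conditionally on this event the mean of $\kappa$ is at most $2(\Theta+\Theta')$. Jensen's inequality now gives
\[ \sum_{u,v\,:\ \text{path proper}}w(u,y)\,w(x,v)\,2^{-\kappa}\ge\tfrac12\,d(x)d(y)\,4^{-\Theta-\Theta'}.\]
From the definition of $w$,
\[ 2^{-\omega(s(u))-\omega(s(v))}=4^{\omega(s(x))+\omega(s(y))}\,w(u,y)\,w(x,y)\,w(x,v).\]
Summing over the middle edge, we obtain
\begin{equation}\label{sigma}
\Sigma\ge\frac12\sum_{(x,y)}w(x,y)\cdot4^{\omega(s(x))}d(x)\cdot4^{\omega(s(y))}d(y)\cdot4^{-\Theta-\Theta'}.
\end{equation}

Now choose the edge $(x,y)$ at random, with probability $w(x,y)/|A|$. Equivalently, choose $a\in A$ uniformly and then split $s(a)=gh$ uniformly. Identify $x=bg$ with the pair $(b,g)$. We are in the setting of Lemma \ref{entropy}, with $\nu(x)=d(x)/|A|$ and with the same function $\theta_p$. Let $F$ be as in that lemma, and let $F'$ be the corresponding function for the right-hand class and $\mathcal C$. By (\ref{mu}),
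\[ 4^{\omega(s(x))}d(x)=\frac{|A|F(x)}{\beta Zx},\qquad4^{\omega(s(y))}d(y)=\frac{|A|F'(y)}{\gamma Zy}.\]
Since $xy\le n$, it follows from (\ref{sigma}) that
\[ \Sigma\ge\frac{|A|^3}{2\beta\gamma nZ^2}\;\E\big(F(x)F'(y)\,4^{-\Theta-\Theta'}\big).\]
Put $H=\E\log F(x)$ and $H'=\E\log F'(y)$. By Jensen's inequality and Lemma \ref{entropy}, applied to both classes, the last expectation is at least
\[ \exp\big(H+H'-(\log4)\,\E(\Theta+\Theta')\big)\ge\exp\big((1-\log2)(H+H')-O(1)\big)\gg1.\]
This proves Claim 2.

\medskip

The factors $Z^2$ in the two claims cancel, and we get $|A|^3\ll\beta\gamma n^2$.
\end{proof}

\subsection{Sets without large prime factors}

\begin{lemma}\label{nolarge}
Let $n\ge1$ be real. If $A\subset(n/2,n]$ is $3$-Sidon and no element of $A$ has a prime factor above $n^{2/3}$, then $|A|\ll n^{2/3}$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large and, by Lemma \ref{color}, that $A$ is also $2$-Sidon. Put $L=\log n$ and $N=n^{2/3}/L^2$.

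For $a\in A$, let $D=D(a)$ be the least divisor of $a$ with $D\ge\sqrt a$. If $p\mid D$, then $D/p<\sqrt a$. So $ap/D$ is a divisor of $a$ exceeding $\sqrt a$, and hence is at least $D$. Thus every prime factor of $D$ is at least $D^2/a$. If $D$ is composite, this gives $D\ge(D^2/a)^2$, that is, $D\le a^{2/3}$. Consequently
\begin{equation}\label{D}
D\le n^{2/3}\ \text{ always,}\qquad\text{and $D$ is $n^{1/5}$-rough if }D>n^{3/5}.
\end{equation}

We first dispose of the elements with $D>N/e$. Cover $(N/e,n^{2/3}]$ by $O(\log L)$ intervals $(T,2T]$ with $N/e\le T\le n^{2/3}$. In each interval there are $O(T/L)$ possible values of $D$, by (\ref{D}) and (\ref{rough}), and at most $n/T$ possible values of $a/D$. By Proposition \ref{hex}(b), each interval accounts for $O((n/L)^{2/3})$ elements. The total is $o(n^{2/3})$.

For each remaining element $a$, define $\lambda\in\{1,2,4,\dots\}$ by
\[ \lambda\le\log(N/D)<2\lambda.\]
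Since $D\ge\sqrt{n/2}$, we have $\lambda\le L/6$. For $i\ge0$, let $z_i=\exp(\lambda/4^i)$ and let $\sigma_i$ be the $z_i$-smooth part of $a$. Let $j\ge0$ be least such that
\[ \sigma_j\le\exp(\lambda/2^j).\]
As $\sigma_i=1$ once $z_i<2$, this index exists and is $O(\log L)$. Let $A_{\lambda,j}$ be the set of elements with given values of $\lambda$ and $j$. There are $O((\log L)^2)$ such sets.

Fix one of them and put $z=z_j$. For $a\in A_{\lambda,j}$, write $\sigma_j=s(a)q$, so that every prime factor of $q$ divides it at least twice. Let $t_1$ and $t_2$ be the $z$-rough parts of $D$ and $a/D$. Then
\begin{equation}\label{dec}
a=s(a)\,bc,\qquad\text{where }b=t_1\text{ and }c=qt_2.
\end{equation}
We have $s(b)=s(c)=1$. Both $s(a)b$ and $s(a)c$ are at most $\sigma_jD\le e^\lambda D\le N$. So (\ref{dec}) is a representation of the kind required in Lemma \ref{paths}, and it remains to estimate $\beta\gamma$.

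Let $\mathcal T_1$ and $\mathcal T_2$ be the sets of values taken by $t_1$ and $t_2$ on $A_{\lambda,j}$. We have $D/\sigma_j\le t_1\le D$ and $a/(D\sigma_j)\le t_2\le a/D$, so
\[ \mathcal T_1\subset[Ne^{-3\lambda},\,N],\qquad\mathcal T_2\subset\Big[\frac n{2N},\ \frac n{2N}e^{3\lambda}\Big].\]
Both left endpoints exceed $1$. We claim that
\begin{equation}\label{sums}
\sum_{t\in\mathcal T_1}\frac{f_z(t)}t\ll\frac{4^j\lambda}L,\qquad\sum_{t\in\mathcal T_2}\frac{f_z(t)}t\ll4^j.
\end{equation}
By (\ref{window}), both sums are $O(\lambda/\log z)=O(4^j)$. This proves the second bound, and also the first when $\lambda>L/40$. If $\lambda\le L/40$, then $D>Ne^{-2\lambda}>n^{3/5}$ and $z^4\le n^{1/10}$. By (\ref{D}), $t_1=D$ is then $n^{1/5}$-rough and $f_z(t_1)=1$. In this case (\ref{window}), with $n^{1/5}$ in place of $z$, bounds the first sum by $O(\lambda/L)$.

Next we use the minimality of $j$. If $j\ge1$, then $\sigma_{j-1}/\sigma_j>\exp(\lambda/2^j)$. This quotient divides $t_1t_2$, and its prime factors lie in $(z,z^4]$, where $z^4=\exp(4\lambda/4^j)$. It therefore has more than $2^j/4$ prime factors, counted with multiplicity. Hence
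\[ \max\{f_z(t_1),f_z(t_2)\}\ge K_j:=(3/2)^{(2^j-1)/8},\]
and this holds trivially for $j=0$ as well.

Split $A_{\lambda,j}$ into two parts, with $f_z(t_1)\ge K_j$ on the first and $f_z(t_2)\ge K_j$ on the second. For each part, let $\mathcal B$ and $\mathcal C$ be the sets of values of $b$ and $c$ in (\ref{dec}). The reciprocals of all possible $q$ have sum at most $\prod_p\big(1+\frac1{p(p-1)}\big)=O(1)$. So (\ref{sums}) gives, for either part,
\[ \beta\gamma\ll\frac{16^j}{K_j}\cdot\frac\lambda L.\]
By Lemma \ref{paths},
\[ |A_{\lambda,j}|\ll n^{2/3}\Big(\frac{16^j}{K_j}\Big)^{1/3}\Big(\frac\lambda L\Big)^{1/3}+\frac{n^{2/3}}L.\]
The series $\sum_j(16^j/K_j)^{1/3}$ converges, and the sum of $(\lambda/L)^{1/3}$ over powers of two $\lambda\le L$ is $O(1)$. The terms $n^{2/3}/L$ contribute $O(n^{2/3}(\log L)^2/L)$ in total. Therefore $|A|\ll n^{2/3}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

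The lower bounds were proved in Section \ref{lower}. For the upper bounds, let $A\subset[n]$ be $3$-Sidon, and let $A_0$ be the set of its elements of the form $pv$ with $v\le n^{1/3}$.

If $a\in A\setminus A_0$ and $a\le n'\le n$, then every prime factor of $a$ is less than $n'/n^{1/3}\le(n')^{2/3}$. Applying Lemma \ref{nolarge} with $n'=n,n/2,n/4,\dots$ gives
\begin{equation}\label{rest}
|A\setminus A_0|\ll n^{2/3}.
\end{equation}

For $A_0$ we use the classical argument of \cite{E38,G}. Choose one representation $pv$ for each element, and form the corresponding bipartite graph between the primes up to $n$ and $[n^{1/3}]$. It has no $6$-cycle. The primes above $n/2$ have degree at most one, and Proposition \ref{hex}(a) applies to the rest of the graph. Thus
\[ |A_0|\le\pi(n)-\pi(n/2)+2\pi(n/2)+\tfrac12n^{2/3}.\]
Together with (\ref{rest}), this proves the upper bound in (ii).

Finally, suppose that all triples in $A$ have distinct products and that $|A|\ge5$. Then $A$ is $3$-Sidon. It is also $2$-Sidon, since a relation $ab=cd$ could be multiplied by a fifth element. So the graph above has no $4$-cycle, and any two vertices of $[n^{1/3}]$ have at most one common neighbor. Writing $d(p)$ for the degree of $p$, we get
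\[ |A_0|-\pi(n)=\sum_{p\le n}(d(p)-1)\le\sum_{p\le n}\binom{d(p)}2\le\tfrac12n^{2/3}.\]
Together with (\ref{rest}), this proves the upper bound in (i). \qed

\end{document}
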